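\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{{\bf P}}
\newcommand{\Ee}{{\bf E}}
\newcommand{\I}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[LILs for jump processes: optimal conditions and exact constants]
{Laws of the iterated logarithm for symmetric jump processes:
optimal conditions and exact constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Kumagai and Wang proved laws of the iterated logarithm (LILs) for the
maximum local time and the range of symmetric jump processes on metric
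measure spaces, assuming two-sided heat kernel estimates and a strong
recurrence condition. We remove the latter condition. With new explicit rate
functions, all four laws hold, at zero and at infinity, whenever the
functional concerned is finite and non-zero. We also sharpen the Chung-type
law to a necessary and sufficient integral test. For $\beta$-stable-like
processes on $\alpha$-sets we identify the constants in the limsup law for
the maximum local time and in the liminf law for the range.
\end{abstract}
\maketitle

\section{Introduction and Setting}

For stable processes, the LIL of Chung \cite{Chung} is due to Taylor
\cite{T}. The LILs for the maximum local time and the range go back to
Donsker and Varadhan \cite{DV} and Griffin \cite{Gr}; see \cite{Wee} for
other L\'evy processes and \cite{FST,BK} for diffusions on fractals. Kim,
Kumagai and Wang \cite{KKW} derived such laws from heat kernel estimates, in
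the following framework, which we adopt throughout.

Let $(M,d)$ be a connected separable metric space whose balls are relatively
compact. Let $V$ and $\phi$ be increasing bijections of $[0,\infty)$ such
that, for some $d_1,\dots,d_4>0$,
\begin{equation}\label{scal}
cK^{d_1}\le \frac{V(Kr)}{V(r)}\le CK^{d_2},\qquad
cK^{d_3}\le \frac{\phi(Kr)}{\phi(r)}\le CK^{d_4},\qquad r>0,\ K\ge1 .
\end{equation}
Let $\mu$ be a Radon measure on $M$, and let $X$ be the Hunt process of a
symmetric regular pure-jump Dirichlet form $(\mathscr E,\mathscr F)$ on
$L^2(M,\mu)$, with heat kernel $p$. We assume that
\begin{equation}\label{HK}
\mu(B(x,r))\asymp V(r),\qquad
p(t,x,y)\asymp \frac1{V(\phi^{-1}(t))}\wedge\frac{t}{V(d(x,y))\phi(d(x,y))}
\end{equation}
for all $r,t>0$ and $x,y\in M$. The case $V(r)=r^\alpha$, $\phi(r)=r^\beta$
is that of \emph{$\beta$-stable-like processes on $\alpha$-sets}. Set
\[
r_t:=\phi^{-1}(t),\qquad v(t):=V(r_t),\qquad
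\ell=\ell(t):=\log|\log t|,\qquad \hat t:=t/\ell(t).
\]
The range is $R(t):=\mu(X[0,t])$. We denote by $L^*(t)$ the
$L^\infty(\mu)$-norm of the density of the occupation measure
$\int_0^t\delta_{X_s}ds$, and put $L^*(t)=\infty$ if there is no density.
If $X$ has a jointly continuous local time $l(y,t)$, then
$L^*(t)=\sup_yl(y,t)$.

Besides an integral test for the upper functions of $d(X_t,x)$, which is
already necessary and sufficient, the main result of \cite{KKW} is as follows.

\begin{theorem}[{\cite[Theorems 1.3, 3.7, 3.8, 4.11, 4.15, 4.16]{KKW}}]
\label{old}
Under $\Pp^x$, the liminf of $\sup_{s\le t}d(X_s,x)/r_{\hat t}$, as $t\to0$
or as $t\to\infty$, is a.s.\ a constant in $(0,\infty)$. If $d_3>d_2$, the
same is true of
\[
\limsup_{t\to\infty}\frac{L^*(t)}{t/v(\hat t)},\quad
\liminf_{t\to\infty}\frac{L^*(t)}{\hat t/v(\hat t)},\quad
\limsup_{t\to\infty}\frac{R(t)}{\ell\, v(\hat t)},\quad
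\liminf_{t\to\infty}\frac{R(t)}{v(\hat t)}.
\]
\end{theorem}

Cho, Kim and Lee have since extended the laws for sample paths to much more
general Markov processes \cite{CKL1,CKL2}, and have proved LILs for occupation
times of fixed sets and of balls with a fixed centre \cite{CKL3}. For the
local time of a L\'evy process at a fixed point, critical cases are treated
in \cite{MR94}. As far as we know, Theorem \ref{old} has remained the best
result on $L^*$ and $R$ in this framework. The condition $d_3>d_2$ is much
stronger than the existence of local times; for instance, it excludes every
transient process.

\begin{question}
Exactly when do $L^*$ and $R$ obey LILs, and with which rate functions? What
are the constants in Theorem \ref{old}?
\end{question}

The rate functions are built from
\[
G(t):=\int_0^t\frac{ds}{v(s)},\qquad
H(t):=\Big(\int_0^\infty G\big(te^{-u^2}\big)^{1/2}\,du\Big)^2 .
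\]
Each of $G,H$ is either finite for all $t>0$ or infinite for all $t>0$. The
symbol $*$ stands for either $0$ or $\infty$, and $\int_*$ is an integral
over a small neighbourhood of $*$. Our main theorem answers the first
question completely.

\begin{theorem}\label{main}
Assume \eqref{scal} and \eqref{HK}. For every $x\in M$ and
$*\in\{0,\infty\}$, the following hold $\Pp^x$-a.s.
\begin{itemize}
\item[(1)] If $H=\infty$, then $L^*(t)=\infty$ for all $t>0$. If $H<\infty$,
then
\[
\limsup_{t\to*}\frac{L^*(t)}{H(\hat t)+\ell\,G(\hat t)}=k_1,\qquad
\liminf_{t\to*}\frac{L^*(t)}{H(\hat t)}=k_2 .
\]
\item[(2)] If $G=\infty$, then $R(t)=0$ for all $t>0$. If $G<\infty$, then
\[
\limsup_{t\to*}\frac{R(t)}{t/G(\hat t)}=k_3,\qquad
\liminf_{t\to*}\frac{R(t)}{v(\hat t)\wedge (t/G(\hat t))}=k_4 .
\]
\end{itemize}
The numbers $k_i=k_i(x,*)$ are deterministic and lie between two positive
finite constants independent of $x$. If $*=\infty$, they do not depend on $x$.
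\end{theorem}

If $d_3>d_2$, then $H(t)\asymp G(t)\asymp t/v(t)$. So we recover the four
laws of Theorem \ref{old} and add their small time versions. In general the
rate functions of Theorem \ref{old} are not the correct ones; see Section
\ref{Sex}.

We turn to the second question. For an open set $D$, let $\tau_D$ be the exit
time from $D$, and let $\lambda_1(D)$ be the bottom of the spectrum of the
process killed at $\tau_D$.

\begin{theorem}\label{chung}
Assume \eqref{scal} and \eqref{HK}. Let $x\in M$, let $\rho$ be any positive
non-decreasing function, and put $\Lambda(t):=\lambda_1(B(x,\rho(t)))$. Then
$\Pp^x(\tau_{B(x,\rho(t))}>t\text{ i.o.\ as }t\to*)$ is $0$ or $1$ according as
\[
\int_*\Big(\Lambda(t)+\frac1t\Big)e^{-t\Lambda(t)}\,dt
\]
is finite or infinite. In particular, $\Pp^x$-a.s.,
\begin{equation}\label{chungc}
\liminf_{t\to*}\frac{\sup_{s\le t}d(X_s,x)}{r_{\hat t}}
=\inf\Big\{a>0:\int_*e^{-t\lambda_1(B(x,ar_{\hat t}))}\,\frac{dt}{\hat t}
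=\infty\Big\}.
\end{equation}
\end{theorem}

Let $u^\lambda(x,y):=\int_0^\infty e^{-\lambda t}p(t,x,y)\,dt$, and define the
semicontinuous functions
\begin{align*}
\Phi_L(y,t,b)&:=\sup_{\lambda>0}\Big(\frac b{u^\lambda(y,y)}-\lambda t\Big),\\
\Phi_R(y,t,b)&:=t\,\inf\big\{\lambda_1(D): D\text{ open},\
\overline D\subset B(y,r_t),\ 0<\mu(D)<b\big\}.
\end{align*}

\begin{theorem}\label{const}
Let $X$ be a $\beta$-stable-like process on an $\alpha$-set, with
$\nu:=\alpha/\beta<1$, and let $x\in M$. Put $h_L(t):=t^{1-\nu}\ell^\nu$,
$h_R(t):=t^\nu\ell^{-\nu}$ and
\[
Q_F(t,a):=\int_Mp(t,x,y)\,e^{-\Phi_F(y,t,ah_F(t))}\,\mu(dy),\qquad F\in\{L,R\}.
\]
Then, $\Pp^x$-a.s.,
\begin{align*}
\limsup_{t\to*}\frac{L^*(t)}{h_L(t)}
&=\inf\Big\{a>0:\int_*Q_L(t,a)\,\frac{dt}t<\infty\Big\},\\
\liminf_{t\to*}\frac{R(t)}{h_R(t)}
&=\inf\Big\{a>0:\int_*Q_R(t,a)\,\frac{dt}t=\infty\Big\}.
\end{align*}
\end{theorem}

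For a symmetric stable process on $\R$, $\Phi_F$ does not depend on $y$, and
scaling reduces these formulas to variational constants of the kind found in
\cite{DV}. In general the integral in $t$ records how often favourable scales
occur. The weight $p(t,x,y)$ is the price of jumping to a favourable place.

Theorems \ref{chung} and \ref{const} identify the constants $c_5$, $c_6$,
$c_7$ and $c_{10}$ of \cite[Theorem 1.3]{KKW}. We do not identify the other
two, those of $\liminf L^*$ and $\limsup R$. We know of no formula for them
even for the symmetric $\beta$-stable process with $1<\beta<2$.

The key to Theorem \ref{main} is that $L^*(t)$ is typically of order $H(t)$,
uniformly in $t$. The condition $H<\infty$ is the Barlow--Hawkes entropy
condition. That such a condition decides whether local times are bounded is
known from Barlow \cite{Ba} and Marcus and Rosen \cite{MR}; what we add is the
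two-sided estimate. The use of the Ray--Knight theorem for estimates of this
kind follows \cite{MR,DLP}, and the doubly exponential scales come from the
Fernique--Talagrand theory of Gaussian suprema. The Ray--Knight theorem
produces a gain at a new scale only if the local time is already large enough.
When it is not, we restart the construction at that scale.

Section \ref{Shk} collects consequences of \eqref{HK}. Theorems \ref{chung},
\ref{main} and \ref{const} are proved in Sections \ref{Spath}, \ref{Sloc} and
\ref{Sconst}, respectively. Section \ref{Sex} contains examples, and one
technical lemma is deferred to Appendix \ref{App}. Unless stated otherwise,
$c$ and $C$ are positive constants which depend only on the constants in
\eqref{scal} and \eqref{HK} and may differ between occurrences, and
$f\asymp g$ means $cg\le f\le Cg$. The filtration of $X$ is $(\mathcal F_t)$.

\section{Consequences of the Heat Kernel Estimates}\label{Shk}

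We use the following facts from \cite[Propositions 2.5--2.7, 2.9, 2.11, 2.12,
Theorem 2.10 and (3.4)]{KKW}. The space $M$ is unbounded, $p$ is jointly
continuous, and $X$ is conservative and can be started at every point. The
jump kernel is comparable to $1/(V(d(x,y))\phi(d(x,y)))$. For all $x\in M$,
$r,t>0$ and $n\ge1$,
\begin{equation}\label{exit}
\Pp^x(\tau_{B(x,r)}\le t)\le Ct/\phi(r),\qquad
\Pp^x(\tau_{B(x,r)}>n\phi(r))\ge e^{-Cn}.
\end{equation}
For some $\delta_0>0$, the Dirichlet heat kernel satisfies
\begin{equation}\label{ndl}
p^{B(x,r)}(\delta_0\phi(r),x,y)\ge c/V(r),\qquad y\in B(x,r/2).
\end{equation}
Finally, the \emph{tail zero-one law} holds: a tail event has
$\Pp^x$-probability $0$ for all $x$, or $1$ for all $x$.

By \eqref{HK}, $p(t,x,y)\asymp t/(V\phi)(d(x,y)+r_t)$. Hence, for $K\ge1$,
\begin{equation}\label{comp}
p(s,x',y')\le CK^Cp(t,x,y)\quad\text{if }K^{-1}\le \frac st\le K
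\text{ and }d(x,y)\le K(d(x',y')+r_t).
\end{equation}

\begin{lemma}\label{GH}
Suppose $G<\infty$. The functions $G$, $H$ and $t/G(t)$ are non-decreasing,
and each grows by a factor at most $2$ when $t$ is doubled. Moreover,
$t/v(t)\le G(t)\le H(t)$ and
\begin{gather}
H(t)\ge G(s)\log(t/s),\qquad 0<s<t,\label{Hlog}\\
H(t)^{1/2}\asymp\sum_{j\ge0}b_j,\quad\text{where}\quad
s_j:=te^{-2^j},\quad b_j:=(2^jG(s_j))^{1/2}.\label{Hsum}
\end{gather}
\end{lemma}

\begin{proof}
The first assertions hold because $G$ is concave and $G(0)=0$; in particular
$G(te^{-u^2})\ge e^{-u^2}G(t)$. For \eqref{Hlog}, restrict the integral to
$u^2\le\log(t/s)$. For \eqref{Hsum}, split it at the points $2^{j/2}$.
\end{proof}

Let $D\neq\emptyset$ be bounded and open, and write $\lambda_1=\lambda_1(D)$.
The killed semigroup $P^D_t$ is Hilbert--Schmidt. So there is a non-zero
bounded $\psi\ge0$, vanishing off $D$, with $P_t^D\psi=e^{-\lambda_1t}\psi$
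everywhere. The bound $p(s,\cdot,\cdot)\le C/v(s)$ gives
\begin{gather}
\|\psi\|_\infty\le \frac{Ce^{\lambda_1s}}{v(s)}\int\psi\,d\mu,\qquad
\Pp^z(\tau_D>t)\ge e^{-\lambda_1t}\frac{\psi(z)}{\|\psi\|_\infty},
\qquad s,t>0,\label{psi}\\
\Pp^z(\tau_D>t)\le\|p(s,z,\cdot)\|_2\|P^D_{t-s}1\|_2
\le C\Big(\frac{\mu(D)}{v(s)}\Big)^{1/2}e^{-\lambda_1(t-s)},
\qquad t\ge s.\label{surv}
\end{gather}
The first inequality in \eqref{psi} shows that $\lambda_1>0$, and it yields
the first statement in
\begin{equation}\label{FK}
\mu(D)\ge c\,v(1/\lambda_1(D)),\qquad \lambda_1(B(x,r))\asymp1/\phi(r).
\end{equation}
In the second statement, the lower bound follows from the first. The upper
bound follows by comparing \eqref{surv} with \eqref{exit} as $t\to\infty$.

\section{An Integral Test for Sample Paths}\label{Spath}

Thanks to the jumps, the next lemma needs no regularity of balls.

\begin{lemma}\label{small}
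For $D=B(x,r)$, $z\in M$ and $t>0$,
\[
\Pp^z(\tau_D>t)\le Ce^{-t\lambda_1(D)},\qquad
\Pp^x(\tau_D>t)\ge ce^{-t\lambda_1(D)}.
\]
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{FK} and from \eqref{surv} with
$s=\phi(r)$. For the lower bound it suffices, by \eqref{psi}, to show
$\psi(x)\ge cV(r)^{-1}\int\psi\,d\mu$. By \eqref{ndl},
$\psi(x)\ge cV(r)^{-1}\int_{B(x,r/2)}\psi\,d\mu$. Let $\tau=\tau_{B(x,r/4)}$.
Since $\psi$ is excessive for the killed process, the L\'evy system formula
and \eqref{exit} give
\[
\psi(x)\ge\Ee^x\psi(X_\tau)
\ge\frac{c\,\Ee^x\tau}{V(r)\phi(r)}\int_{D\setminus B(x,r/2)}\psi\,d\mu
\ge\frac c{V(r)}\int_{D\setminus B(x,r/2)}\psi\,d\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{chung}]
Let $A_t=\{\tau_{B(x,\rho(t))}>t\}$ and $w(t)=\Lambda(t)+1/t$. Then $w$ is
non-increasing, $\int_*w=\infty$, and $\Pp^x(A_t)\asymp e^{-tw(t)}$.

(i) \textbf{Convergence.} Partition a neighbourhood of $*$ into intervals
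$[t_k,t_{k+1}]$ on each of which $\int w=1$. For $s\in[t_{k+1},t_{k+2}]$ we
have $(s-t_k)w(s)\le2$. So Lemma \ref{small} gives
\[
\Pp^x\Big(\bigcup_{t_k\le t\le t_{k+1}}A_t\Big)
\le\Pp^x(\tau_{B(x,\rho(s))}>t_k)\le Ce^{-sw(s)}.
\]
Integrate against $w(s)\,ds$ over $[t_{k+1},t_{k+2}]$, sum over $k$, and apply
the Borel--Cantelli lemma.

(ii) \textbf{Divergence.} Arbitrarily close to $*$ there is a compact interval
$J$ with $\int_Jw(t)e^{-tw(t)}dt=1$. Put $Z=\int_Jw(t)\I_{A_t}dt$. Then
$\Ee^xZ\ge c$. By the Markov property and Lemma \ref{small},
\[
\Ee^xZ^2\le C\iint_{s<t,\ s,t\in J}w(s)w(t)\,e^{-sw(s)-(t-s)w(t)}\,ds\,dt.
\]
The following four regions cover the domain, and each contributes at most $C$.
\begin{itemize}
\item If $sw(t)\le1$, the integrand is at most
$e\,w(s)e^{-sw(s)}w(t)e^{-tw(t)}$.
\item If $sw(t)>1$ and $t>2s$, then
$w(t)e^{-(t-s)w(t)}\le C/(t^2w(t))\le Cs/t^2$. Integrate first in $t$.
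\item If $w(t)\ge w(s)/2$, then
$w(t)e^{-(t-s)w(t)}\le w(s)e^{-(t-s)w(s)/2}$. Integrate first in $t$.
\item If $w(t)<w(s)/2$ and $t\le2s$, the integrand is at most
$w(s)e^{-sw(s)/2}w(t)e^{-tw(t)}\le s^{-1}w(t)e^{-tw(t)}$. Integrate first in
$s\in[t/2,t]$.
\end{itemize}
Hence $\Pp^x(Z>0)\ge c$, and $\Pp^x(A_t\text{ i.o.})\ge c$. If $*=0$,
Blumenthal's law finishes the proof. If $*=\infty$, divergence and \eqref{FK}
force $\rho(t)\to\infty$. Paths are bounded on bounded intervals, so
$\{A_t\text{ i.o.}\}$ is a tail event, and its probability is one.

To get \eqref{chungc}, take $\rho(t)=ar_{\hat t}$. Then $w(t)$ is comparable
to $1/\hat t$ by \eqref{FK}.
\end{proof}

\section{Laws of the Iterated Logarithm for Local Times and Ranges}\label{Sloc}

Except in Lemma \ref{range}(i) and in the proof of Theorem \ref{main}, we
assume $G<\infty$ in this section.

\subsection{Resolvent densities}
By \eqref{HK} and Lemma \ref{GH}, $u^\lambda$ is finite and continuous, and
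$u^{1/t}(y,y)\asymp G(t)$. Therefore (see \cite[Chapter 3]{MR} and
\cite[Proposition 4.3]{KKW}) $X$ has jointly measurable local times $l(y,t)$.
They are occupation densities, and $\Ee^xl(y,t)=\int_0^tp(s,x,y)\,ds$. Each
$l(y,t)$ is a limit in probability of integrals $\int_0^tf_k(X_s)ds$ with
$f_k\ge0$ and $\int f_k\,d\mu=1$, so $l(y,t)\le L^*(t)$ a.s. Under $\Pp^y$,
the inverse $\gamma_y(b)=\inf\{t:l(y,t)>b\}$ is a possibly killed
subordinator. With $T_y$ the hitting time of $y$,
\begin{equation}\label{lap}
\Ee^ye^{-\lambda\gamma_y(b)}=e^{-b/u^\lambda(y,y)},\qquad
\Ee^xe^{-\lambda T_y}=u^\lambda(x,y)/u^\lambda(y,y).
\end{equation}
Taking $\lambda=1/t$, we see that $\Pp^y(\gamma_y(b)>t)\le Cb/G(t)$, and hence
that for integers $n\ge1$,
\begin{equation}\label{one}
\Pp^x(l(y,nt)>b)\le e^{n-cb/G(t)},\qquad
\Pp^y(l(y,nt)\ge cnG(t))\ge2^{-n}.
\end{equation}

\begin{lemma}\label{res}
If $s=\phi(d(y,z))>0$ and $0<\lambda\le1/s$, then
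\[
\varrho_\lambda(y,z):=u^\lambda(y,y)+u^\lambda(z,z)-2u^\lambda(y,z)\asymp G(s).
\]
\end{lemma}

\begin{proof}
We have $\varrho:=\varrho_\lambda(y,z)=\int_0^\infty e^{-\lambda t}\Delta(t)dt$,
where $\Delta(t)=p(t,y,y)+p(t,z,z)-2p(t,y,z)\ge0$. For a small constant $\eps$
and $t\le\eps s$, \eqref{HK} gives
$\Delta(t)\ge c/v(t)-Ct/(sv(s))\ge c/(2v(t))$. This proves the lower bound.

The function $f=u^\lambda(y,\cdot)-u^\lambda(z,\cdot)$ belongs to $\mathscr F$,
and $\mathscr E(f,f)+\lambda\|f\|_2^2=\varrho$. Splitting the integral at $s$,
\[
\varrho\le CG(s)+P_sf(y)-P_sf(z).
\]
Since $d(y',z')\le 2(d(y,y')\vee d(z,z'))+r_s$, \eqref{comp} yields
$p(s,y,y')p(s,z,z')\le Cp(s,y',z')/v(s)$. By Jensen's inequality,
\begin{align*}
|P_sf(y)-P_sf(z)|^2
&\le\frac C{v(s)}\iint(f(y')-f(z'))^2p(s,y',z')\,\mu(dy')\mu(dz')\\
&\le\frac{Cs}{v(s)}\mathscr E(f,f)\le CG(s)\varrho .
\end{align*}
Thus $\varrho\le CG(s)+C(G(s)\varrho)^{1/2}$, which gives the upper bound.
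\end{proof}

\subsection{The order of the maximum local time}
We recall the generalized second Ray--Knight theorem \cite{EKMRS}. Consider an
irreducible chain on a finite set, with symmetric jump rates, started at $y$.
Let $L_z$ be the time it has spent at $z$ when the time spent at $y$ reaches
$a^2$. Let $\xi$ be an independent centred Gaussian field such that $\xi_y=0$
and $\Ee(\xi_z-\xi_{z'})^2$ is the effective resistance between $z$ and $z'$.
Then
\begin{equation}\label{RK}
\big(L_z+\tfrac12\xi_z^2\big)_z\overset{\rm law}{=}
\big(\tfrac12(\xi_z+\sqrt2a)^2\big)_z .
\end{equation}

\begin{lemma}\label{two}
Let $x,y\in M$ and $s>0$.
\begin{itemize}
\item[(i)] If $d(y,z)\le r_s$ and $a,w>0$, then
\[
\Pp^x\big(\exists t:\ l(y,t)\le a^2,\ l(z,t)>(a+w)^2\big)\le2e^{-cw^2/G(s)}.
\]
\item[(ii)] Let $Z\subset B(y,r_s)$ consist of $N\ge2$ points at mutual
distances at least $r_{s'}$, where $G(s)\le8G(s')$. Put
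$w=(G(s)\log N)^{1/2}$. If $\kappa>0$ and $a\ge\kappa w$, then
\[
\Pp^x\big(\exists t:\ l(y,t)\ge a^2,\ \max_{z\in Z}l(z,t)<(a+\kappa_1w)^2\big)
\le3N^{-\kappa_1},
\]
where $\kappa_1>0$ depends only on $\kappa$ and the constants in \eqref{scal}
and \eqref{HK}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z_0=\{y,z\}$ in (i) and $Z_0=Z\cup\{y\}$ in (ii). Kill $X$ at an
independent exponential time of rate $\lambda$, and run it with the clock
$\sum_{z'\in Z_0}l(z',\cdot)$. We obtain a killed chain on $Z_0$ whose
occupation times are the local times of $X$. Its Green matrix is $u^\lambda$,
so its jump rates are symmetric. Add the cemetery as a new vertex, joined to
each point with conductance equal to the killing rate at that point. This
gives an irreducible symmetric chain, of which the killed chain is an initial
segment. The effective resistance between points of $Z_0$ is
$\varrho_\lambda$. It suffices to prove (i) and (ii) for this chain, uniformly
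in small $\lambda$, since we may then let $\lambda\to0$.

(i) Let $\varrho=\varrho_\lambda(y,z)\le CG(s)$. The time spent at $z$ before
the first visit to $y$ is dominated by an exponential variable of mean
$\varrho$. So it exceeds $w^2/4$ with probability at most $e^{-w^2/4\varrho}$.
For the time spent afterwards, \eqref{RK} gives
$\Pp(L_z>(a+w/2)^2)\le\Pp(|\xi_z|>w/\sqrt2)\le e^{-w^2/4\varrho}$.

(ii) By the strong Markov property we may start the chain at $y$. Let
$m=\Ee\max_Z\xi_z$. Lemma \ref{res}, Sudakov's minoration and the union bound
give $m\asymp w$. Since $\Ee\xi_z^2\le CG(s)$, Gaussian concentration and
\eqref{RK} show that, for $\eps\in(0,1)$, outside an event of probability
$3N^{-c\eps^2}$,
\[
\max_Z\big(L_z+\tfrac12\xi_z^2\big)\ge\tfrac12\big((1-\eps)m+\sqrt2a\big)^2,
\qquad \max_Z|\xi_z|\le(1+\eps)m .
\]
Then $\max_ZL_z\ge a^2+\sqrt2(1-\eps)ma-2\eps m^2$. As $m\le Ca/\kappa$, this
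is at least $a^2+ma\ge(a+\kappa_1w)^2$ when $\eps$ and $\kappa_1$ are small in
terms of $\kappa$.
\end{proof}

\begin{proposition}\label{up}
For all $x\in M$, $t>0$ and integers $n\ge1$,
\[
\Pp^x\big(L^*(nt)>C(H(t)+nG(t))\big)\le e^{-n}.
\]
\end{proposition}

\begin{proof}
We may assume $H<\infty$, and we use the notation of \eqref{Hsum}. By
\eqref{exit}, the ball $B=B(x,\phi^{-1}(Ce^{2n}t))$ satisfies
$\Pp^x(\tau_B\le nt)\le e^{-n}/2$. Let $k$ be the least integer with
$2^k\ge n$. For $j\ge k$, let $\mathcal N_j$ be a maximal $r_{s_j}$-separated
subset of $B$, so that $|\mathcal N_j|\le\exp(C2^j)$. Put
\[
m_j=\max_{y\in\mathcal N_j}l(y,nt),\qquad a_k=K(2^kG(t))^{1/2},\qquad
a_{j+1}=a_j+Kb_j .
\]
Every point of $B$ is within $r_{s_j}$ of $\mathcal N_j$. So \eqref{one} and
Lemma \ref{two}(i) give
\[
\Pp^x(m_k>a_k^2)\le e^{(C-cK^2)2^k},\qquad
\Pp^x(m_j\le a_j^2,\ m_{j+1}>a_{j+1}^2)\le2e^{(C-cK^2)2^j}.
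\]
Hence, for a large constant $K$, the event
$E=\{\tau_B>nt,\ m_j\le a_j^2\text{ for all }j\ge k\}$ has probability at
least $1-e^{-n}$. Let $a_\infty=\lim a_j$. For fixed $z\in B$, Lemma
\ref{two}(i) bounds $\Pp^x(E,\ l(z,nt)>a_\infty^2)$ by $2e^{-cK^22^j}$ for
every $j\ge k$, so this probability is zero. By Fubini's theorem,
$L^*(nt)\le a_\infty^2\le C(H(t)+nG(t))$ a.s.\ on $E$.
\end{proof}

\begin{proposition}\label{low}
For all $x\in M$ and $t>0$, $\Pp^x(L^*(t)\ge cH(t))\ge1/2$. Here $H=\infty$ is
allowed.
\end{proposition}

\begin{proof}
Call $j\ge1$ \emph{regular} if $G(s_{j-1})\le8G(s_j)$. If $j$ is not regular,
then $b_j\le b_{j-1}/2$. Therefore
\begin{equation}\label{reg}
\sum_{j\le m}b_j\le2b_0+2\sum_{j\le m,\ j\text{ regular}}b_j,\qquad m\ge1 .
\end{equation}
A \emph{candidate} is a pair $(\sigma,Y)$, where $\sigma\in[0,t)$ is
deterministic and $Y\in M$ is a Borel function of $X_\sigma$. Its \emph{mass}
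is the local time accumulated at $Y$ during $[\sigma,t]$. By the Markov
property, the mass is a.s.\ at most $L^*(t)$. We produce candidates in two ways.

\emph{Restarting.} Let $\theta_j=2^js_j$, and let $\mathcal A_j$ consist of the
candidates $(k\theta_j,X_{k\theta_j})$ with $0\le k<\lfloor t/\theta_j\rfloor$.
Apply \eqref{one}, with $n=2^j$, on each interval
$[k\theta_j,(k+1)\theta_j]$. We get a constant $\kappa>0$ such that
\begin{equation}\label{restart}
\Pp^x\big(\text{all masses in $\mathcal A_j$ are}<(2\kappa b_j)^2\big)
\le\eps_j:=\exp\big(-2^{-2^j}\lfloor2^{-j}e^{2^j}\rfloor\big).
\end{equation}
Note that $\sum\eps_j<\infty$, since $e>2$.

\emph{Refining.} By \eqref{scal} and \eqref{HK}, there are constants
$c_1\in(0,1/2)$ and $j_0\ge2$ such that, for $j\ge j_0$, every ball of radius
$r_{s_{j-1}}/2$ contains $\lceil\exp(c_12^j)\rceil$ points at mutual distances
at least $r_{s_j}$. Using balls centred in a countable dense set, we can choose
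such a set $Z_j(y)\subset B(y,r_{s_{j-1}})$ in a Borel way. The
\emph{$j$-children} of $(\sigma,Y)$ are the candidates $(\sigma,z)$,
$z\in Z_j(Y)$. If $j$ is regular, Lemma \ref{two}(ii) applies with
$w\asymp b_j$. So there is a constant $\kappa_2\in(0,\kappa]$ such that, for
every candidate and every deterministic $a\ge\kappa b_j$,
\begin{equation}\label{refine}
\Pp^x\big(\text{its mass is}\ge a^2,\text{ all its $j$-children have mass}
<(a+\kappa_2b_j)^2\big)\le3e^{-\kappa_22^j}.
\end{equation}

Fix an integer $K\ge j_0$ with $2^{1-K}\le\kappa_2/2$ and
$\sum_{j\ge K}(\eps_j+3e^{-\kappa_22^{j-1}})\le1/2$. Let $j_1<\dots<j_q$ be
regular, with $j_1\ge K$ and $j_i-j_{i-1}\ge K$ for $i\ge2$. Put
$\mathcal C_0=\emptyset$, and let $\mathcal C_i$ consist of $\mathcal A_{j_i}$
and all $j_i$-children of members of $\mathcal C_{i-1}$. Then
$|\mathcal C_i|\le\exp(2^{j_i})(1+|\mathcal C_{i-1}|)$, so
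$|\mathcal C_i|\le\exp(2^{j_i+1})$ by induction.

Let $a_i=\kappa_2(b_{j_1}+\dots+b_{j_i})$, and let $E_i$ be the event that some
member of $\mathcal C_i$ has mass at least $a_i^2$. Put $a_0=0$ and let $E_0$
be the sure event. If $a_{i-1}<\kappa b_{j_i}$, then $a_i\le2\kappa b_{j_i}$,
and $\Pp^x(E_i^c)\le\eps_{j_i}$ by \eqref{restart}. Otherwise \eqref{refine}
gives
\[
\Pp^x(E_{i-1}\setminus E_i)\le3|\mathcal C_{i-1}|\exp(-\kappa_22^{j_i})
\le3\exp(-\kappa_22^{j_i-1}).
\]
Summing over $i$, we obtain $\Pp^x(L^*(t)\ge a_q^2)\ge1/2$.

Given $m$, take for $j_1,\dots,j_q$ the regular indices in $[K,m]$ from the
residue class modulo $K$ that maximizes $a_q$. By \eqref{reg},
$(\sum_{j\le m}b_j)^2\le C(G(t)\vee a_q^2)$. Since also
$\Pp^x(L^*(t)\ge cG(t))\ge1/2$ by \eqref{one}, we conclude that
$\Pp^x(L^*(t)\ge c(\sum_{j\le m}b_j)^2)\ge1/2$. Let $m\to\infty$ and use
\eqref{Hsum}.
\end{proof}

\subsection{Estimates for ranges}
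The set $X[0,t]$ differs from its closure by a countable set, which is
$\mu$-null.

\begin{lemma}\label{range}
Let $x\in M$ and $t>0$.
\begin{itemize}
\item[(i)] $\Ee^xR(t)^k\le k!\,(Ct/G(t))^k$ for all $k\ge1$. In particular,
$R(t)=0$ a.s.\ if $G=\infty$.
\item[(ii)] There is a constant $\eps_0>0$ such that, for every Borel set $A$
with $\mu(A)\le\eps_0v(t)$,
\[
\Pp^x\big(\mu(X[0,t]\setminus A)\ge ct/G(t)\big)\ge1/2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\phi(2\eps)<t$, and let $S_\eps\supset X[0,t]$ be the set of $y$ for
which the entrance time into $B(y,\eps)$ is at most $t$. By the strong Markov
property and \eqref{HK},
\[
\Ee^x\int_0^{2t}\I_{B(y,\eps)}(X_s)\,ds
\ge c\,\Pp^x(y\in S_\eps)\,V(\eps)\int_{\phi(2\eps)}^t\frac{ds}{v(s)}.
\]
Integrating in $y$ gives
$\Ee^x\mu(S_\eps)\le Ct/\int_{\phi(2\eps)}^tv(s)^{-1}ds$. Ordering $k$ entrance
times and using the strong Markov property again, we get
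$\Ee^x\mu(S_\eps)^k\le k!(\sup_z\Ee^z\mu(S_\eps))^k$. Let $\eps\to0$.

(ii) We have $\Ee^x\int_{t/2}^t\I_A(X_s)ds\le C\eps_0t$ and
\[
\Ee^x\int l(y,t)^2\mu(dy)\le2\int\Ee^xl(y,t)\,\Ee^yl(y,t)\,\mu(dy)\le CtG(t).
\]
So, for small $\eps_0$, with probability at least $1/2$ both
$\int_{X[0,t]\setminus A}l(y,t)\mu(dy)\ge t/4$ and
$\int l(y,t)^2\mu(dy)\le CtG(t)$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Deviation estimates and the proof of Theorem \ref{main}}
Let $F$ be $L^*$ (if $H<\infty$) or $R$, and define
\begin{align*}
U(t,n)&=H(t)+nG(t), & W(t,n)&=H(t) &&\text{if }F=L^*,\\
U(t,n)&=nt/G(t), & W(t,n)&=v(t)\wedge(nt/G(t)) &&\text{if }F=R.
\end{align*}
These functions are non-decreasing and doubling in each variable. Write
$F[s,t]$ for the functional of the path on $[s,t]$. Then
\begin{equation}\label{sub}
F(s)\vee F[s,t]\le F(t)\le F(s)+F[s,t].
\end{equation}

\begin{proposition}\label{dev}
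For all $x\in M$, $t>0$ and integers $n\ge1$,
\begin{align*}
&{\rm(a)}\ \ \Pp^x(F(nt)>CU(t,n))\le e^{-n},
&&{\rm(b)}\ \ \Pp^x(F(nt)\ge cU(t,n))\ge e^{-Cn},\\
&{\rm(c)}\ \ \Pp^x(F(nt)<cW(t,n))\le e^{-n/8},
&&{\rm(d)}\ \ \Pp^x(F(nt)\le CW(t,n))\ge e^{-Cn}.
\end{align*}
\end{proposition}

\begin{proof}
For $L^*$, (a) is Proposition \ref{up}. Part (b) follows from Proposition
\ref{low} and \eqref{one}. Part (c) follows by applying Proposition \ref{low}
on $n$ consecutive intervals.

For $R$, Lemma \ref{range}(i) gives $\sup_z\Ee^z\exp(cR(t)G(t)/t)\le2$. With
\eqref{sub} and the Markov property, this proves (a). Part (d) follows from (a)
if $nt/G(t)\le v(t)$, and from the second bound in \eqref{exit} otherwise. For
(c), call step $i\le n$ successful if $R((i-1)t)>\eps_0v(t)$ or
$R(it)-R((i-1)t)\ge ct/G(t)$. By Lemma \ref{range}(ii), this has conditional
probability at least $1/2$ given $\mathcal F_{(i-1)t}$. By the
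Azuma--Hoeffding inequality, at least $n/4$ steps are successful outside an
event of probability $e^{-n/8}$. In that case $R(nt)\ge cW(t,n)$.

It remains to prove (d) for $L^*$ and (b) for $R$. As in
\cite[Theorem 4.15]{KKW}, we push the process along a chain of balls. Since $M$
is connected and unbounded, $x$ can be joined to an arbitrarily distant point
by a chain with steps shorter than $r_t$. Take every second point of a shortest
such chain. We get points $z_0=x,z_1,\dots,z_n$ at mutual distances at least
$r_t$, with $d(z_i,z_{i+1})\le2r_t$.

Let $z\in B(z_i,r_t)$. By Lemma \ref{range}(ii) and \eqref{exit}, with
$\Pp^z$-probability at least $1/4$ we have $R(t)\ge ct/G(t)$ and
$d(X_t,z)\le Cr_t$. By \eqref{HK}, the event
$\{R(t)\ge ct/G(t),\ X_{2t}\in B(z_{i+1},r_t)\}$ thus has probability at least a
constant $c_2>0$. By \eqref{exit} and Proposition \ref{up}, for a large
constant $K$ its intersection with
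\[
\{X[0,2t]\subset B(z_i,Kr_t),\ L^*(2t)\le KH(t)\}
\]
has probability at least $c_2/2$. (The last condition is void if $H=\infty$.)
With probability at least $(c_2/2)^n$, these events occur for $i=0,\dots,n-1$
on consecutive intervals of length $2t$. Each point of $M$ lies in at most $C$
of the balls $B(z_i,Kr_t)$. So in that case $L^*(2nt)\le CH(t)$ and
$R(2nt)\ge cnt/G(t)$. Replace $t$ by $t/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G=\infty$, then $R\equiv0$ by Lemma \ref{range}(i). The occupation measure
is then singular, and $L^*(t)=\infty$. If $G<\infty=H$, Proposition \ref{low}
and Blumenthal's law give $L^*(t)=\infty$ for all $t>0$.

In the remaining cases the rate functions are $U(t):=U(\hat t,\ell)$ and
$W(t):=W(\hat t,\ell)$. Each changes by a bounded factor on $[t,2t]$. For fixed
$\theta>0$ and $n=\lceil\theta\ell\rceil$, they are comparable to $U(t/n,n)$ and
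$W(t/n,n)$. Take $\theta=16$. Parts (a) and (c) of Proposition \ref{dev} and
the Borel--Cantelli lemma along $t=2^{\pm k}$ give
\begin{equation}\label{half}
\limsup_{t\to*}F(t)/U(t)\le C,\qquad\liminf_{t\to*}F(t)/W(t)\ge c
\qquad\text{a.s.}
\end{equation}

Next let $t_k=e^{\pm k^2}\to*$, and let $t_k'$ be the largest term of this
sequence below $t_k$. Then $\ell(t_k)=2\log k$. By (b) and (d) with a small
constant $\theta$, each of the events
\[
\{F[t_k',t_k]\ge cU(t_k)\},\qquad\{F[t_k',t_k]\le CW(t_k)\}
\]
has conditional probability at least $1/k$ given $\mathcal F_{t_k'}$, for large
$k$. Conditioning in the order of time, we see that either family fails for all
$k\in[m,m']$ with probability at most $\prod_{k=m}^{m'}(1-1/k)$. So each family
occurs infinitely often. In particular, $\limsup F/U\ge c$.

For large $k$ we have $\widehat{t_k}/\widehat{t_k'}\ge e^k$ and
$\ell(t'_k)\asymp\log k$. This implies $U(t_k')\le CW(t_k)$. For $F=L^*$, use
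\eqref{Hlog}. For $F=R$, use the monotonicity of $s/G(s)$, the bound
$s/G(s)\le v(s)$ and the polynomial growth of $v$. By \eqref{half} and
\eqref{sub}, $\liminf F/W\le C$.

At zero, the limits are deterministic by Blumenthal's law. At infinity, $U$ and
$W$ tend to infinity, by \eqref{Hlog} and because $G(t)=o(t)$. By \eqref{sub},
the limits are then tail measurable, and the tail zero-one law applies.
\end{proof}

\section{Exact Constants for Stable-like Processes}\label{Sconst}

We now work in the setting of Theorem \ref{const}, so that $r_t=t^{1/\beta}$,
$v(t)=t^\nu$ and $1/u^\lambda(y,y)\asymp\lambda^{1-\nu}$. Fix $a>0$ and
$\eps\in(0,1/4)$. Here and in Appendix \ref{App}, constants may depend on $a$
and $\eps$, and $t$ is close to $*$, so that $\ell$ is large. By a direct
computation for $F=L$, and by \eqref{FK} for $F=R$,
\begin{equation}\label{Phi}
\Phi_F(y,t,ah_F(t))\asymp\ell\qquad\text{uniformly in }y.
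\end{equation}

By \cite[Proposition 4.8]{KKW}, $l$ has a jointly continuous version, and
\[
\omega_{\delta,s}(t):=s^{\nu-1}\sup_{d(y,z)\le\delta r_s}|l(y,t)-l(z,t)|
\]
satisfies $\Pp^x(\omega_{\delta,s}(s)\ge w)\le
C\delta^{-2\alpha}\exp(-cw\delta^{-(\beta-\alpha)/2})$ for all $x\in M$,
$s,w>0$ and $\delta\in(0,1]$. So, for any $\theta>0$, we have
$\sup_{x,s}\Ee^xe^{\theta\omega_{\delta,s}(s)}\le2$ once $\delta$ is small. By
subadditivity, for all $\eta,K>0$ there is $\delta>0$ such that
\begin{equation}\label{mod}
\Pp^x(\omega_{\delta,s}(ns)>\eta n)\le e^{-Kn},
\qquad x\in M,\ s>0,\ n=1,2,\dots
\end{equation}
We also note that, by \eqref{comp} and Fubini's theorem, for $f\ge0$,
\begin{equation}\label{avg}
\Ee^xf(X_t)\ge c\int p(t,x,y)\Big(t^{-\nu}\int_{B(y,r_t)}f\,d\mu\Big)\mu(dy).
\end{equation}

\begin{proposition}\label{PL}
There is $\kappa>0$ such that, with $b=ah_L(t)$,
\begin{align}
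\Pp^x(L^*(t)\ge(1+3\eps)b)&\le Q_L(t,a)+e^{-2\ell},\label{L1}\\
\Ee^x\Pp^{X_t}\big(L^*((1+2\eps)t)\ge(1-\eps)b\big)
&\ge e^{\kappa\ell}Q_L(t,a).\label{L2}
\end{align}
\end{proposition}

\begin{proof}
The function $\Phi_L(y,t,\cdot)$ is convex and vanishes at $0$. So \eqref{Phi}
gives
\begin{equation}\label{gain}
\Phi_L(y,t,(1-\eps)b)+c\ell\le\Phi_L(y,t,b)\le\Phi_L(y,t,(1+\eps)b)-c\ell .
\end{equation}
Apply \eqref{mod} with $n=\lceil\ell\rceil$ and $s=t/n$. Outside an event of
probability $e^{-2\ell}$, the event in \eqref{L1} forces $l(\cdot,t)>(1+\eps)b$
on a ball of measure at least $c\hat t^\nu$. By \eqref{lap} and \eqref{HK},
$\Pp^x(T_y\le t)\le Ct^\nu p(t,x,y)$ and
\[
\Pp^x(l(y,t)>(1+\eps)b)\le\Pp^x(T_y\le t)\,e^{-\Phi_L(y,t,(1+\eps)b)}.
\]
Integrate in $y$ and use Markov's inequality and \eqref{gain}. The left side of
\eqref{L1} is then at most $e^{-2\ell}+C\ell^\nu e^{-c\ell}Q_L(t,a)$.

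For \eqref{L2} we tilt the subordinator, as in \cite{JP}. Let $b'=(1-\eps)b$
and $g(\lambda)=1/u^\lambda(y,y)$. Let $\lambda$ attain the supremum in
$\Phi_L(y,t,b')$. Then $b'g'(\lambda)=t$. Also $\lambda\asymp\ell/t$, because
$b'g(\lambda)\ge\lambda t+c\ell$. Since $g$ is a Bernstein function,
$\lambda^2|g''(\lambda)|\le2g(\lambda)$. Under the law with density
$\exp(b'g(\lambda)-\lambda\gamma_y(b'))$, the variable $\gamma_y(b')$ therefore
has mean $t$ and variance at most $Ct^2/\ell$. By Chebyshev's inequality,
\[
\Pp^y(\gamma_y(b')\le(1+\eps)t)\ge\tfrac12\exp\big(-\Phi_L(y,t,b')-C\sqrt\ell\big).
\]
For $z\in B(y,r_t)$ we have
$\Pp^z(T_y\le\eps t)\ge\Ee^zl(y,\eps t)/\Ee^yl(y,\eps t)\ge c$. Now \eqref{L2}
follows from the strong Markov property, \eqref{gain} and \eqref{avg}.
\end{proof}

\begin{proposition}\label{PR}
There is $\kappa>0$ such that, with $b=ah_R(t)$,
\begin{align}
\Pp^x\big(R((1+3\eps)t)\le(1-\eps)b\big)&\le Q_R(t,a),\label{R1}\\
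\Ee^x\Pp^{X_t}\big(R((1-\eps)t)\le b\big)&\ge e^{\kappa\ell}Q_R(t,a).\label{R2}
\end{align}
\end{proposition}

\begin{proof}
Write $\Phi(y)=\Phi_R(y,t,b)$. Choose $D$ as in the definition of $\Phi(y)$,
with $t\lambda_1(D)\le\Phi(y)+1$. By \eqref{psi} with $s=1/\lambda_1(D)$,
\[
\int_D\Pp^z(\tau_D>(1-\eps)t)\,\mu(dz)\ge c\,\hat t^\nu e^{-(1-\eps)\Phi(y)}.
\]
Together with \eqref{Phi} and \eqref{avg}, this proves \eqref{R2}.

By Lemma \ref{block}, there is an integer $m$, independent of $t$, such that
with $s=m\hat t$,
\[
\Pp^y(R(s)\le(1-\eps)b)\le q(y):=e^{-(1-\eps)m\Phi(y)/\ell},\qquad y\in M.
\]
The measure $\mu(dy)\Pp^y(R(s)\le(1-\eps)b,\ X_s\in dz)$ is symmetric, by time
reversal. So it has a symmetric density $k(y,z)\le p(s,y,z)$ with
$\int k(y,z)\mu(dz)\le q(y)$. Put $n=\lfloor(1+3\eps)\ell/m\rfloor$ and
$y_0=x$. The left side of \eqref{R1} is at most
\[
\int p(s,y_0,y_1)\prod_{h=1}^{n-1}k(y_h,y_{h+1})\,\mu(dy_1)\cdots\mu(dy_n).
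\]
Split the integral according to an index $i\ge1$ which maximizes $q(y_i)$, and
an index $j<i$ with $d(y_j,y_{j+1})\ge d(x,y_i)/n$. By \eqref{comp}, the factor
joining $y_j$ to $y_{j+1}$ is at most $C\ell^Cp(t,x,y_i)$. Replace it by this
bound, and fix $y_i=y$. Integrate the other variables over $\{q\le q(y)\}$ in
the order
\[
y_n,\dots,y_{i+1};\qquad y_{j+1},\dots,y_{i-1};\qquad y_j,\dots,y_1 .
\]
Each remaining factor $k$ contributes at most $q(y)$, and there are at least
$n-2$ of them. We obtain the bound $C\ell^C\int p(t,x,y)q(y)^{n-2}\mu(dy)$.
Since $(1-\eps)(1+3\eps)>1+\eps$, we have $q(y)^{n-2}\le e^{-(1+\eps)\Phi(y)}$
for large $\ell$. Now \eqref{R1} follows from \eqref{Phi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
Let $k_L$ and $k_R$ denote the limsup and the liminf in the statement. They are
deterministic by Theorem \ref{main}. It suffices to prove (i) and (ii) below.

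(i) \emph{If $\int_*Q_F(t,a)\,dt/t<\infty$, then $k_L\le a$ (for $F=L$) or
$k_R\ge a$ (for $F=R$).} Take a geometric partition of ratio $1+\eps$ near $*$.
Choose a point $t_k$ in each of its intervals so that
$\sum_kQ_F(t_k,a)<\infty$. Note that $\sum_ke^{-2\ell(t_k)}<\infty$. So the
event in \eqref{L1}, respectively \eqref{R1}, occurs for only finitely many
$t=t_k$. Use the monotonicity of the functional and the regular variation of
$h_F$, and let $\eps\to0$.

(ii) \emph{If $\int_*Q_F(t,a)\,dt/t=\infty$, then $k_L\ge a$ (for $F=L$) or
$k_R\le a$ (for $F=R$).} Let $u_0$ be large and $u_{k+1}=u_k+\log u_k$. In each
interval $\{u_k\le|\log t|\le u_{k+1}\}$ near $*$, pick a point where $Q_F$ is
at least its average with respect to $dt/t$. Keeping either the even or the odd
intervals, we get $t_k\to*$ such that, with $\ell_k=\ell(t_k)$,
\[
\sum_k\ell_kQ_F(t_k,a)=\infty,\qquad
t_j\le e^{-\ell_k/2}t_k\ \text{ whenever }t_j<t_k .
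\]
Put $t'_k=t_k\ell_k^{-2/\nu}$. By Theorem \ref{main},
$R(t'_k)=o(h_R(t_k))$ a.s.

Let $A_k$ be the event inside $\Pp^{X_t}$ in \eqref{L2}, respectively
\eqref{R2}, with $t=t_k$. Let $q_k=\Ee^x\Pp^{X_{t'_k}}(A_k)$. By \eqref{comp},
$q_k\ge c\ell_k^{-C}e^{\kappa\ell_k}Q_F(t_k,a)$, so $\sum q_k=\infty$. Let $E_k$
be the event that $d(X_{t'_k/2},x)\le r_{t'_k}$ and that the path shifted by
$t'_k$ lies in $A_k$. By \eqref{comp} and \eqref{HK},
\[
\Pp^x(E_k)\ge cq_k,\qquad\Pp^x(E_k\mid\mathcal F_{t'_k/2})\le Cq_k .
\]
If $t_j<t_k$, then $E_j\in\mathcal F_{3t_j}\subset\mathcal F_{t'_k/2}$. Hence
$\Pp^x(E_j\cap E_k)\le C\Pp^x(E_j)\Pp^x(E_k)$. By the Kochen--Stone lemma (see
\cite[Lemma 3.5]{KKW}), $E_k$ occurs infinitely often with positive
probability. On $E_k$ we have, respectively,
\[
L^*(t'_k+(1+2\eps)t_k)\ge(1-\eps)ah_L(t_k),\qquad
R((1-\eps)t_k)\le R(t'_k)+ah_R(t_k).
\]
Since $k_L$ and $k_R$ are deterministic, letting $\eps\to0$ proves (ii).
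\end{proof}

\section{Examples}\label{Sex}

Let $M=\R$ with Lebesgue measure, and let the jump kernel be symmetric and
comparable to $1/(|x-y|\phi(|x-y|))$. If \eqref{scal} holds with $d_4<2$, then
\eqref{HK} holds by \cite[Theorem 1.2]{CK}.

\begin{example}
Let $\phi(r)=r^{3/2}$ for $r\le1$. The table gives, up to constants, the rate
functions of Theorem \ref{main} as $t\to\infty$. In the last row $q>0$ and
$g=\exp(\ell^{-q}\log t)$; there $G(\hat t)\asymp g$ and
$H(\hat t)\asymp\ell^qg$.
\[
\begin{array}{c|cccc}
\phi^{-1}(t),\ t\text{ large}&\limsup L^*&\liminf L^*&\limsup R&\liminf R\\ \hline
t^{1/\beta},\ \beta<1&\log t&\log t&t&t\\
t&(\log t)^2&(\log t)^2&t/\log t&t/\log t\\
t\ell^q/g&\ell^{q\vee1}g&\ell^qg&t/g&\ell^{(q\wedge1)-1}t/g
\end{array}
\]
The condition $d_3>d_2$ fails in each row. The first two rows show the orders
familiar from simple random walks in dimensions at least three and two
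\cite{ET}. In the last row, the upper and lower envelopes have different orders
exactly when $q<1$.
\end{example}

\begin{example}
Let $\phi(r)\asymp r|\log r|^{-q}$ near $0$. Then $G<\infty$ if and only if
$q>1$. In that case both rate functions for $R$ at zero are comparable to
$t|\log t|^{q-1}$. Further, $H<\infty$ if and only if $q>2$. In that case both
rate functions for $L^*$ at zero are comparable to $|\log t|^{2-q}$.
\end{example}

\begin{example}
Let the jump kernel be $k(x,y)|x-y|^{-1-\beta}$, where $0<\beta<2$ and
$k\asymp1$ is symmetric. Suppose that $k$ is constant near $(x_0,x_0)$. Let
$\lambda_*$ be the value of $\lambda_1((-1,1))$ for $k\equiv1$. Comparing the
two forms gives
$\lambda_1(B(x_0,r))=k(x_0,x_0)\lambda_*r^{-\beta}+O(1)$ as $r\to0$. By
\eqref{chungc}, the Chung constant at zero under $\Pp^{x_0}$ is
$(k(x_0,x_0)\lambda_*)^{1/\beta}$. So the constant $c_5$ of
\cite[Theorem 1.3]{KKW} must be allowed to depend on the starting point, as it
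is in \cite{CKL2}.
\end{example}

\appendix
\section{A Technical Lemma}\label{App}

We keep the conventions of Section \ref{Sconst}. The following is an upper
bound of Donsker--Varadhan type \cite{DV75}. We cannot compactify the space, so
we coarse-grain along the path.

\begin{lemma}\label{block}
There is an integer $m$ such that, for all $t$ close to $*$ and all $z\in M$,
\[
\Pp^z\big(R(m\hat t)\le(1-\eps)a\hat t^\nu\big)
\le\exp\big(-(1-\eps)m\,\Phi_R(z,t,a\hat t^\nu)/\ell\big).
\]
\end{lemma}

\begin{proof}
Divide time by $\hat t$, the metric by $\hat t^{1/\beta}$ and the measure by
$\hat t^\nu$. This preserves the constants in \eqref{HK}, \eqref{exit} and
\eqref{mod}. Put $B=B(z,\ell^{1/\beta})$ and
\[
\Lambda=\inf\{\lambda_1(D):D\text{ open},\ \overline D\subset B,\ 0<\mu(D)<a\}.
\]
By \eqref{Phi}, $\Lambda$ lies between positive constants $\Lambda_0$ and
$\Lambda_1$. We must show $\Pp^z(R(m)\le(1-\eps)a)\le e^{-(1-\eps)\Lambda m}$.
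Let $\Lambda'=(1-\eps/2)\Lambda$.

\emph{Step 1: soft killing.} We claim that there is a constant $K$ such that,
for every Borel set $S$ with $\mu(S)\le(1-\eps)a$, the semigroup
\[
\Pi_sf(y)=\Ee^y\big[e^{-K\int_0^s\I_{S^c}(X_u)du}f(X_s);\ s<\tau_B\big]
\]
satisfies
\begin{equation}\label{soft}
\sup_y\Pi_n1(y)\le Ce^{-\Lambda'n},\qquad n\ge0 .
\end{equation}
Choose $\eta>0$ and then $K\ge2\Lambda_1$ so that
$\eta^2a+\Lambda_1/K\le\eps^2/16$ and $\Lambda_1/(K\eta^2)<\eps a$. Let
$f\in\mathscr F\cap C_c(B)$ be non-negative, with $\|f\|_2=1$ and
$K\int_{S^c}f^2d\mu\le\Lambda_1$. Then $\mu(f>\eta)<a$ and
$\|f\wedge\eta\|_2\le\eps/4$. Taking $D=\{f>\eta\}$, we get
\[
\mathscr E(f,f)\ge\mathscr E((f-\eta)^+,(f-\eta)^+)
\ge\Lambda\|(f-\eta)^+\|_2^2\ge\Lambda'.
\]
Thus $\mathscr E(f,f)+K\int_{S^c}f^2d\mu\ge\Lambda'\|f\|_2^2$ on the core
$\mathscr F\cap C_c(B)$, and $\|\Pi_s\|_{2\to2}\le e^{-\Lambda's}$. Since
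$\sup|\Pi_1f|\le C\|f\|_2$, it follows that $\Pi_s\I_S\le Ce^{-\Lambda's}$ for
all $s\ge0$. With $A_s=\int_0^s\I_S(X_u)du$ we have
$e^{KA_n}=1+K\int_0^n\I_S(X_s)e^{KA_s}ds$. Hence
\[
\Pi_n1\le e^{-Kn}+K\int_0^ne^{-K(n-s)}\,\Pi_s\I_S\,ds,
\]
which proves \eqref{soft}.

\emph{Step 2: coarse-graining.} Let $\eta_1=\eps\Lambda_0/(4Ka)$. By
\eqref{mod}, there is $\delta>0$ such that, for every $m$, with probability at
least $1-e^{-\Lambda_1m}$,
\begin{equation}\label{osc}
|l(y,m)-l(y',m)|\le\eta_1m\qquad\text{whenever }d(y,y')\le3\delta .
\end{equation}
Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first exit time from
$B(X_{\sigma_i},\delta)$ after $\sigma_i$. By \eqref{exit},
$\sup_y\Ee^ye^{-\sigma_1}\le1-c$. So
$\Pp^z(\sigma_{m^2}\le m)\le e^m(1-c)^{m^2}\le e^{-\Lambda_1m}$ for large $m$.
Also $\Pp^z(\tau_B\le m)\le Cm/\ell\le e^{-\Lambda_1m}$ once $\ell$ is large in
terms of $m$. Let $E$ be the event that \eqref{osc} holds,
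$\sigma_{m^2}\wedge\tau_B>m$, and $R(m)\le(1-\eps)a$.

On $E$, call $i$ \emph{heavy} if $\sigma_i\le m$ and $l(\cdot,m)>\eta_1m$
somewhere in $B(X_{\sigma_i},\delta)$. Go through the heavy indices in
increasing order. Retain $i$ if $X_{\sigma_i}$ is at distance at least $\delta$
from all points retained before. Let $i_1<\dots<i_N$ be the retained indices,
and put
\begin{equation}\label{Sj}
\zeta_0=0,\quad\zeta_j=\sigma_{i_j}\wedge m,\quad\zeta_{N+1}=m,\qquad
S_j=\bigcup_{1\le h\le j}B(X_{\zeta_h},2\delta).
\end{equation}
By \eqref{osc}, $l(\cdot,m)>0$ on $S_N$. Hence $\mu(S_N)\le R(m)\le(1-\eps)a$,
and so $N\le C$.

Suppose that $\zeta_j\le s<\zeta_{j+1}$ and $l(X_s,m)>\eta_1m$. The index $i$
with $\sigma_i\le s<\sigma_{i+1}$ is then heavy. So $X_{\sigma_i}$ is within
$\delta$ of one of the first $j$ retained points, and $X_s\in S_j$. By the
occupation density formula,
\begin{equation}\label{out}
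\sum_{j=0}^N\int_{\zeta_j}^{\zeta_{j+1}}\I_{S_j^c}(X_s)\,ds
\le\int_{\{l(\cdot,m)\le\eta_1m\}}l(y,m)\,\mu(dy)\le\eta_1am .
\end{equation}

\emph{Step 3: counting.} Now fix deterministic $N\le C$, indices
$i_1<\dots<i_N<m^2$, and integers $n_0,\dots,n_N\in[0,m]$ with
$\sum n_j\ge m-N-1$. There are at most $m^C$ such choices. Define $\zeta_j$ and
$S_j$ by \eqref{Sj}, and put
\[
Y_j=\I_{\{\mu(S_j)\le(1-\eps)a,\ \zeta_j+n_j\le\zeta_{j+1},\
\zeta_j+n_j<\tau_B\}}
\exp\Big(-K\int_{\zeta_j}^{\zeta_j+n_j}\I_{S_j^c}(X_s)\,ds\Big).
\]
The $\zeta_j$ are stopping times, $S_j$ is known at time $\zeta_j$, and $Y_j$ is
$\mathcal F_{\zeta_{j+1}}$-measurable. By \eqref{soft},
$\Ee^z[Y_j\mid\mathcal F_{\zeta_j}]\le Ce^{-\Lambda'n_j}$. Therefore
$\Ee^z\prod_jY_j\le Ce^{-\Lambda'm}$.

On $E$, take the retained indices and $n_j=\lfloor\zeta_{j+1}-\zeta_j\rfloor$.
For this choice, \eqref{out} gives
$\prod_jY_j\ge e^{-K\eta_1am}\ge e^{-\eps\Lambda m/4}$. Summing over all choices,
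\[
\Pp^z(R(m)\le(1-\eps)a)\le3e^{-\Lambda_1m}+Cm^Ce^{-(1-3\eps/4)\Lambda m}.
\]
This is at most $e^{-(1-\eps)\Lambda m}$ for a large $m$ independent of $z$
and $t$.
\end{proof}

\end{document}
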